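\documentclass[a4paper,oneside,12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cc}{\mathcal}
\newcommand{\Cat}{\mathcal{C}at}
\newcommand{\PC}{\mathcal{PC}}
\newcommand{\da}{\mathbin{\downarrow}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{2-filtered bicolimits of categories\\ by means of comma categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
{\bf R\'esum\'e.} Nous donnons des d\'emonstrations courtes et
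\'el\'ementaires des deux th\'eor\`emes de Dubuc et Street sur les
bicolimites 2-filtrantes de cat\'egories. Les ensembles de morphismes sont
d\'efinis comme colimites des composantes connexes de cat\'egories comma, ce
qui dispense de composer horizontalement les homotopies. Cette formule
calcule toutes les bicolimites index\'ees par une 2-cat\'egorie donn\'ee
d\`es qu'elle calcule celles des 2-foncteurs repr\'esentables. La commutation
aux cotenseurs finis r\'esulte d'un lemme sur les repr\'esentants d'un seul
morphisme.
\end{quote}

\vspace{2ex}

\noindent{\bf Introduction.}

\vspace{1ex}

In \cite{DS}, Dubuc and Street attach to a 2-functor $F:\cc{A}\to\Cat$ an
explicit category $\cc{L}(F)$, whose arrows are homotopy classes of
premorphisms. They show that it is the bicolimit of $F$ when $\cc{A}$ is pre
2-filtered, and that it commutes with cotensors by finite categories when
$\cc{A}$ is 2-filtered. We give simpler proofs of both theorems in their full
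generality (\ref{bicolimit} and \ref{cotensor} below), starting from the
axioms and quoting no other result.

The long step in their construction is the horizontal composition of
homotopies \cite[1.11]{DS}. We do without it. Premorphisms are the objects of
certain comma categories, and we define the hom-sets by
$$
\cc{L}(F)\big((x,A),(y,B)\big)\;=\;\colim_{C\in\cc{A}}\;\pi_0\,(x\da y)_C .
$$
To compose these classes and to prove the universal property, it is enough to
know that the right hand side is a point when $F$ is representable. This is
immediate for a pre 2-filtered $\cc{A}$. It holds for other 2-categories too,
and it is necessary as well as sufficient. A few lines then identify our
classes with the homotopy classes. For the second theorem, a lemma on the
representatives of a single morphism (\ref{further}) replaces the lemmas on
finite families and the three-case induction of \cite{DS}.

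Two other treatments are close to ours in subject. Descotte, Dubuc and Szyld
\cite{DDS} encode premorphisms, composites and homotopies in a finite
2-diagram and take a cone on it. Bustillo Vazquez, Pronk and Szyld \cite{BPS}
present the bicolimit as a localization, as in Gray \cite[I,7.11]{G}; they
then lift a calculus of fractions along a fibration of bicategories and apply
the theory of Gabriel and Zisman \cite{GZ}. These papers go further in other
directions ($\sigma$-colimits, pseudofunctors), but they state their explicit
formulas under filteredness assumptions stronger than pre 2-filteredness. We
need neither cones on 2-diagrams, nor fibrations, nor localizations.

\vspace{1ex}

\noindent{\bf Acknowledgement.} The filteredness axioms, the premorphisms, and
the formulas for composition, for $\lambda$ and for $\tilde h$ are those of
\cite{DS}, which we cite in its corrected version. Checking a composition on
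generators of the equivalence relation, with an Ore square chosen to suit, is
a device from the ordinary calculus of fractions; see Fritz \cite[\S3]{F}.
Testing on representables recalls the sound doctrines of \cite{ABLR}. The
``going further'' of Section 2 is the classical way of arguing with filtered
colimits, and is also the guiding idea of \cite{DDS}.

\section*{\normalsize 1. Pre 2-Filtered 2-Categories and Comma Categories}
\setcounter{section}{1}\setcounter{equation}{0}

Throughout, $\cc{A}$ is a small 2-category and $F:\cc{A}\to\Cat$ is a
2-functor.

\begin{notation}
As in \cite{DS}, we write $ux$, $u\xi$, $\alpha x$ for $F(u)(x)$, $F(u)(\xi)$,
$F(\alpha)_x$. Juxtaposition also denotes composition of 1-cells and
whiskering. It binds more tightly than $\circ$, which denotes vertical
composition and composition inside a category. All identities are written
$1$.
\end{notation}

\begin{definition}\label{pre}
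Let $(f,g)$ be a span in $\cc{A}$, with $f:E\to A$ and $g:E\to B$. A
\emph{square} on it is a triple $(u,\gamma,v)$ with $u:A\to C$, $v:B\to C$ and
$\gamma:uf\Rightarrow vg$. The square is \emph{invertible} if $\gamma$ is. One
calls $\cc{A}$ \emph{pre 2-filtered} if the following hold.

\vspace{1ex}

\noindent F1. Every span has an invertible square.

\vspace{1ex}

\noindent F2. For any squares $(u_1,\gamma_1,v_1)$, $(u_2,\gamma_2,v_2)$ on a
span $(f,g)$, there are arrows $w_1,w_2$ and invertible 2-cells
$\beta:w_1u_1\Rightarrow w_2u_2$, $\alpha:w_1v_1\Rightarrow w_2v_2$ with
$$
\alpha g\circ w_1\gamma_1\;=\;w_2\gamma_2\circ\beta f .
$$
\end{definition}

\vspace{1ex}

{\bf Construction of the category $\cc{L}(F)$}

\begin{definition}[comma categories]
Let $x\in FA$, $y\in FB$ and $C\in\cc{A}$. We denote by $(x\da y)_C$ the comma
category of the functors
$$
\xymatrix@C=10ex{\cc{A}[A,C]\ar[r]^-{u\,\mapsto\, ux} & FC &
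                 \cc{A}[B,C]\ar[l]_-{v\,\mapsto\, vy}}.
$$
Its objects are the triples $p=(u,\xi,v)$ with \emph{legs} $u:A\to C$,
$v:B\to C$ and $\xi:ux\to vy$ in $FC$. They are called \emph{premorphisms}
$(x,A)\to(y,B)$. An arrow $(\beta,\alpha):(u,\xi,v)\to(u',\xi',v')$ consists of
2-cells $\beta:u\Rightarrow u'$ and $\alpha:v\Rightarrow v'$ such that
\begin{equation}\label{arrow}
\alpha y\circ\xi\;=\;\xi'\circ\beta x .
\end{equation}
Each $w:C\to D$ induces a functor $(x\da y)_C\to(x\da y)_D$, with
$wp=(wu,w\xi,wv)$. An invertible $\varepsilon:w\Rightarrow w'$ induces
isomorphisms $(\varepsilon u,\varepsilon v):wp\cong w'p$.
\end{definition}

\begin{definition}[classes and homotopies]\label{classes}
Consider the equivalence relation on premorphisms $(x,A)\to(y,B)$ generated by
two \emph{moves}:
$$
p\sim wp, \qquad\qquad
p\sim p'\ \text{ if there is an arrow } p\to p' .
$$
The \emph{class} of $p=(u,\xi,v)$ is written $[p]$ or $[u,\xi,v]$. The classes
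thus form the set $\colim_C\pi_0(x\da y)_C$.

A \emph{homotopy} from $p_1$ to $p_2$ consists of arrows $w_1,w_2$ and an
isomorphism $w_1p_1\cong w_2p_2$. Written out, this is \cite[1.5 iii)]{DS}.
\end{definition}

Homotopic premorphisms lie in the same class. For $F=\cc{A}[E,-]$, the
premorphisms $(f,A)\to(g,B)$ are the squares on $(f,g)$, and F2 says that any
two of them are homotopic. So a pre 2-filtered 2-category satisfies:

\vspace{1ex}

\noindent SQ. \emph{On every span there is exactly one class of squares.}

\vspace{1ex}

Let $p=(u,\xi,v):(x,A)\to(y,B)$ and $q=(m,\zeta,n):(y,B)\to(z,C)$ be
premorphisms, and let $e=(s,\gamma,t)$ be a square on $(v,m)$. The string
$$
\xymatrix@C=7ex{sux\ar[r]^{s\xi} & svy\ar[r]^{\gamma y} &
                tmy\ar[r]^{t\zeta} & tnz}
$$
gives the \emph{composite over $e$}, the premorphism
$q\circ_e p=(su,\;t\zeta\circ\gamma y\circ s\xi,\;tn)$.

\begin{proposition}\label{category}
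Assume SQ. Then $[q]\circ[p]=[q\circ_e p]$ depends only on $[p]$ and $[q]$.
With this composition, the pairs $(x,A)$ and the classes of premorphisms form
a category $\cc{L}(F)$, in which
\begin{equation}\label{aligned}
[v,\zeta,n]\circ[u,\xi,v]\;=\;[u,\,\zeta\circ\xi,\,n].
\end{equation}
\end{proposition}

\begin{proof}
A move of $e$ produces a move of the composite. Indeed
$q\circ_{we}p=w(q\circ_e p)$, and an arrow
$(\sigma,\tau):e\to e'=(s',\gamma',t')$ gives an arrow
$(\sigma u,\tau n):q\circ_e p\to q\circ_{e'}p$, as is shown by
$$
\xymatrix@C=7ex{
 sux\ar[r]^{s\xi}\ar[d]_{\sigma ux} & svy\ar[r]^{\gamma y}\ar[d]_{\sigma vy} &
 tmy\ar[r]^{t\zeta}\ar[d]^{\tau my} & tnz\ar[d]^{\tau nz}\\
 s'ux\ar[r]_{s'\xi} & s'vy\ar[r]_{\gamma'y} & t'my\ar[r]_{t'\zeta} & t'nz .}
$$
Here the middle square commutes by \eqref{arrow} and the other two by
naturality. By SQ, the class $[q\circ_e p]$ is therefore independent of $e$. To
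treat a move of $p$ or of $q$ we may now choose whichever squares we like.
\begin{itemize}
\item For $wp$ and $w'q$, take any square $(s,\gamma,t)$ on $(wv,w'm)$. For $p$
and $q$ take $(sw,\gamma,tw')$. The two composites are equal.
\item Given $(\beta,\alpha):p\to p'$, take any square $(s,\gamma,t)$ for $p'$
and $q$. For $p$ and $q$ take $(s,\gamma\circ s\alpha,t)$. By \eqref{arrow},
the arrow $(s\beta,1)$ joins the composites.
\item Given $(\beta,\alpha):q\to q'$, take any square $(s,\gamma,t)$ for $p$
and $q$. For $p$ and $q'$ take $(s,t\beta\circ\gamma,t)$. By \eqref{arrow}, the
arrow $(1,t\alpha)$ joins the composites.
\end{itemize}
So composition is well defined, and the square $(1,1_v,1)$ gives
\eqref{aligned}. It follows that $[1,1_x,1]$, which equals $[u,1_{ux},u]$ for
every $u$, is an identity for $(x,A)$.

Call a string of composable premorphisms \emph{aligned} if the second leg of
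each is the first leg of the next. Every finite string of classes has aligned
representatives, by induction. To append $q=(m,\zeta,n)$ to an aligned string
ending in $(u,\xi,v)$, take a square $(s,\gamma,t)$ on $(v,m)$, apply $s$ to the
string and $t$ to $q$, and move $(su,s\xi,sv)$ along the arrow $(1,\gamma)$ to
$(su,\gamma y\circ s\xi,tm)$. By \eqref{aligned}, associativity now follows from
associativity in the categories $FC$.
\end{proof}

\vspace{1ex}

{\bf Comparison with the construction LL}

\begin{proposition}\label{homotopy}
If $\cc{A}$ is pre 2-filtered, two premorphisms lie in the same class if and
only if they are homotopic.
\end{proposition}

\begin{proof}
It suffices to show that homotopy is an equivalence relation containing the
two moves. It is reflexive and symmetric, and it relates $p$ to $wp$. If
$w_1p_1\cong w_2p_2$ and $w_2'p_2\cong w_3p_3$, then F1 gives
$sw_2\cong tw_2'$, so that
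$$
sw_1p_1\;\cong\; sw_2p_2\;\cong\; tw_2'p_2\;\cong\; tw_3p_3 .
$$
This proves transitivity.

For any 2-cell $\gamma:f\Rightarrow g$, axiom F2 for the squares $(1,1_f,f)$ and
$(1,\gamma,g)$ on $(f,1)$ gives an equation $\tau=w_2\gamma\circ\sigma f$ with
$\sigma,\tau$ invertible. Hence $w_2\gamma$ is invertible. Given an arrow
$(\beta,\alpha):p\to p'$, use this twice to find $w$ with both $w\beta$ and
$w\alpha$ invertible. Then $wp\cong wp'$.
\end{proof}

In \cite{DS}, homotopy classes are composed by the same formula $q\circ_e p$,
with $e$ invertible. For pre 2-filtered $\cc{A}$, our $\cc{L}(F)$ is therefore
equal to the category of \cite[1.13]{DS}.

\vspace{2ex}

{\bf The universal property of $\cc{L}(F)$}

\vspace{1ex}

A \emph{pseudocone} $h$ from $F$ to a category $\cc{X}$ has a functor
$h_A:FA\to\cc{X}$ for each $A$, and a natural isomorphism
$h_u:h_Bu\Rightarrow h_A$ for each $u:A\to B$, such that
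$$
\text{PC0. } h_1=1,\qquad
\text{PC1. } h_{vu}=h_u\circ h_vu,\qquad
\text{PC2. } h_{u'}\circ h_B\gamma=h_u ,
$$
for all $v:B\to C$ and $\gamma:u\Rightarrow u'$. A morphism $h\to l$ is a family
of natural transformations $\varphi_A:h_A\Rightarrow l_A$ such that
$$
\text{PCM. } \varphi_A\circ h_u=l_u\circ\varphi_Bu .
$$
These form a category $\PC[F,\cc{X}]$.

\begin{theorem}[{cf.\ \cite[1.18]{DS}}]\label{bicolimit}
Let $\cc{A}$ be pre 2-filtered, or more generally let it satisfy SQ. Then
$$
\lambda_Ax=(x,A),\qquad \lambda_A\xi=[1,\xi,1],\qquad
\lambda_ux=[1,1_{ux},u]:(ux,B)\to(x,A)
$$
define a pseudocone $\lambda$ from $F$ to $\cc{L}(F)$. For every category
$\cc{X}$, composition with $\lambda$ is an isomorphism of categories
$\Cat[\cc{L}(F),\cc{X}]\to\PC[F,\cc{X}]$.
\end{theorem}

\begin{proof}
We compute with \eqref{aligned} and $[p]=[wp]$. Each $\lambda_A$ is a functor,
and $\lambda_ux$ has inverse $[u,1,1]$. For $\xi:x\to y$ in $FA$, both paths
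round the naturality square of $\lambda_u$ give $[1,u\xi,u]$. Equation PC0 is
clear, and PC1 reads $[1,1,vu]=[v,1,vu]\circ[1,1,v]$. Equation PC2 reads
$[1,\gamma x,u']=[1,1,u]$, which is witnessed by the arrow $(1,\gamma)$.
Moreover, for $(u,\xi,v)$ in $(x\da y)_C$,
\begin{equation}\label{factor}
[u,\xi,v]\;=\;\lambda_vy\circ\lambda_C\xi\circ(\lambda_ux)^{-1}.
\end{equation}

Let $h$ be a pseudocone. By \eqref{factor}, a functor $\tilde h$ with
$\tilde h\lambda=h$ has to send $(x,A)$ to $h_Ax$, and the class of
$p=(u,\xi,v)$ to
$$
\tilde h(p)\;=\;h_vy\circ h_C\xi\circ(h_ux)^{-1}.
$$
This expression is invariant under the moves. For $w:C\to D$, PC1 and the
naturality of $h_w$ give
$$
\tilde h(wp)=h_vy\circ\big(h_wvy\circ h_Dw\xi\circ(h_wux)^{-1}\big)
             \circ(h_ux)^{-1}=\tilde h(p).
$$
For $(\beta,\alpha):p\to p'=(u',\xi',v')$, PC2 and \eqref{arrow} give
\begin{align*}
\tilde h(p)&=h_{v'}y\circ h_C(\alpha y\circ\xi)\circ(h_ux)^{-1}\\
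           &=h_{v'}y\circ h_C(\xi'\circ\beta x)\circ(h_ux)^{-1}=\tilde h(p').
\end{align*}
The resulting map $\tilde h$ preserves identities. It preserves composition,
because for an aligned pair the two middle factors cancel. By PC0,
$\tilde h\lambda=h$.

Finally, by \eqref{factor}, a family $\varphi_Ax:h_Ax\to l_Ax$ is a natural
transformation $\tilde h\Rightarrow\tilde l$ exactly when it is natural for the
arrows $\lambda_A\xi$ and $\lambda_ux$. The first condition says that each
$\varphi_A$ is natural, and the second is PCM.
\end{proof}

\section*{\normalsize 2. 2-Filtered 2-Categories and Finite Diagrams}
\setcounter{section}{2}\setcounter{equation}{0}

\begin{definition}[{\cite[2.1, 2.3]{DS}}]
One calls $\cc{A}$ \emph{pseudo 2-filtered} if F2 and the following hold.

\vspace{1ex}

\noindent FF1. Any two spans $A\leftarrow E_1\to B$ and $A\leftarrow E_2\to B$
have invertible squares $(u,\gamma_1,v)$ and $(u,\gamma_2,v)$ with the same
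legs.

\vspace{1ex}

\noindent F3. If $u_1=v_1$ and $u_2=v_2$ in F2, then one can take
$\alpha=\beta$.

\vspace{1ex}

\noindent It is \emph{2-filtered} if, in addition, it is non empty and
satisfies:

\vspace{1ex}

\noindent F0. Any two objects have arrows to a common object.
\end{definition}

Since FF1 implies F1, all of Section 1 applies. We first derive the axioms BF1
and BF2 of Kennison \cite{K}; compare \cite[2.2]{DS} and \cite[\S2]{BPS}.

\begin{lemma}\label{kennison}
Let $\cc{A}$ be pseudo 2-filtered.

i) For arrows $f,g:A\to B$ there is $w$ with $wf\cong wg$.

ii) For 2-cells $\gamma_1,\gamma_2:f\Rightarrow g$ there is $w$ with
$w\gamma_1=w\gamma_2$.
\end{lemma}

\begin{proof}
i) Axiom FF1 for the spans $(1_A,f)$ and $(1_A,g)$ gives $wf\cong u\cong wg$.

ii) Axiom F3 for the squares $(1,\gamma_1,1)$ and $(1,\gamma_2,1)$ gives an
invertible $\varepsilon:w_1\Rightarrow w_2$ with
$\varepsilon g\circ w_1\gamma_1=w_2\gamma_2\circ\varepsilon f
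=\varepsilon g\circ w_1\gamma_2$. Cancel $\varepsilon g$.
\end{proof}

\begin{lemma}\label{further}
Let $\cc{A}$ be pseudo 2-filtered, and let $u:A\to C$, $v:B\to C$.

i) Every morphism $(x,A)\to(y,B)$ is $[wu,\xi,wv]$ for some $w$ and $\xi$.

ii) If $[u,\xi,v]=[u,\eta,v]:(x,A)\to(y,B)$, then $w\xi=w\eta$ for some $w$.
\end{lemma}

\begin{proof}
i) Take any representative $p'=(u',\xi',v')$. Axiom FF1 for the spans $(u,u')$
and $(v,v')$ gives invertible $\beta:wu\Rightarrow w'u'$ and
$\alpha:wv\Rightarrow w'v'$. Put $\xi=(\alpha y)^{-1}\circ w'\xi'\circ\beta x$.
Then $(\beta,\alpha)$ is an arrow $(wu,\xi,wv)\to w'p'$.

ii) By \ref{homotopy} there is an isomorphism
$(\beta,\alpha):w_1(u,\xi,v)\to w_2(u,\eta,v)$. We may follow these data by any
arrow of $\cc{A}$. So by \ref{kennison} i) we may assume that there is an
invertible $\varepsilon:w_1\Rightarrow w_2$, and then, by \ref{kennison} ii)
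used twice, that $\beta=\varepsilon u$ and $\alpha=\varepsilon v$. Now
\eqref{arrow} and naturality give
$\varepsilon vy\circ w_1\xi=w_2\eta\circ\varepsilon ux
=\varepsilon vy\circ w_1\eta$. Cancel $\varepsilon vy$.
\end{proof}

For a category $\cc{P}$, let $F^{\cc{P}}$ be the 2-functor
$A\mapsto(FA)^{\cc{P}}$. By \ref{bicolimit}, the pseudocone $\lambda^{\cc{P}}$
induces a functor
$$
\Diamond:\cc{L}(F^{\cc{P}})\longrightarrow\cc{L}(F)^{\cc{P}} .
$$
It sends $(x,A)$, where $x:\cc{P}\to FA$, to $\lambda_Ax$. By \eqref{factor} it
sends $[u,\xi,v]$ to the transformation with components $[u,\xi_i,v]$,
$i\in\cc{P}$.

\begin{theorem}[{\cite[2.8]{DS}}]\label{cotensor}
Let $\cc{P}$ be a finite category. If $\cc{A}$ is 2-filtered, or if $\cc{A}$ is
pseudo 2-filtered and $\cc{P}$ is connected (hence non empty), then $\Diamond$
is an equivalence of categories.
\end{theorem}

\begin{proof}
We shall hold some arrows of $\cc{A}$ with a common codomain $C$, and some
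arrows of $FC$. To \emph{go further} is to apply an arrow $w:C\to D$ to all of
them, keeping the old names. This changes no class and preserves all equations
already obtained. So \ref{further} can be used any finite number of times in
succession.

\vspace{1ex}

\noindent(a) \emph{Essentially surjective.} Let $G:\cc{P}\to\cc{L}(F)$, with
$Gi=(x_i,A_i)$. There are arrows $u_i:A_i\to C$ with a common codomain. For
2-filtered $\cc{A}$ this follows from F0 and non emptiness. For connected
$\cc{P}$, list the objects so that each $j$ after the first is joined by an
arrow, in either direction, to an earlier $i$. A representative of its image
under $G$ provides $A_i\to D\leftarrow A_j$, and F1 for $C\leftarrow A_i\to D$
provides an object receiving $A_j$ and all its predecessors.

By \ref{further} i), going further, $Ga=[u_i,\xi_a,u_j]$ for every $a:i\to j$.
By \eqref{aligned}, the functoriality of $G$ says that, for $b:j\to k$,
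$$
[u_i,\xi_{b\circ a},u_k]=[u_i,\xi_b\circ\xi_a,u_k],\qquad
[u_i,\xi_{1_i},u_i]=[u_i,1,u_i].
$$
By \ref{further} ii), going further, $\xi_{b\circ a}=\xi_b\circ\xi_a$ and
$\xi_{1_i}=1$. So $i\mapsto u_ix_i$, $a\mapsto\xi_a$ is a functor
$z:\cc{P}\to FC$. By \eqref{factor}, the arrows $\lambda_{u_i}x_i$ form a natural
isomorphism $\Diamond(z,C)\cong G$.

\vspace{1ex}

\noindent(b) \emph{Faithful.} By \ref{further} i) for $F^{\cc{P}}$, two parallel
morphisms of $\cc{L}(F^{\cc{P}})$ can be written with the same legs, as
$[u,\xi,v]$ and $[u,\eta,v]$. If $[u,\xi_i,v]=[u,\eta_i,v]$ for all $i$, then by
\ref{further} ii), going further, $\xi=\eta$.

\vspace{1ex}

\noindent(c) \emph{Full.} Let $\mu:\Diamond(x,A)\Rightarrow\Diamond(y,B)$. Choose
$u:A\to C$ and $v:B\to C$, either by F0 or as the legs of a representative of
one component of $\mu$. By \ref{further} i), going further,
$\mu_i=[u,\xi_i,v]$ for all $i$. For $a:i\to j$ we have
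$\lambda_Ax_a=[u,ux_a,u]$ and $\lambda_By_a=[v,vy_a,v]$, so the naturality of
$\mu$ says
$$
[u,\;vy_a\circ\xi_i,\;v]\;=\;[u,\;\xi_j\circ ux_a,\;v].
$$
By \ref{further} ii), going further, the $\xi_i$ form a natural transformation
$\xi:ux\Rightarrow vy$. Then $\mu=\Diamond[u,\xi,v]$.
\end{proof}

The comma categories also give a quick proof of the following consequence,
which is stated in \cite[2.9]{DS}.

\begin{corollary}
Let $\cc{A}$ be 2-filtered. Suppose that every $FA$ has finite limits and that
every $F(u)$ preserves them. Then $\cc{L}(F)$ has finite limits and every
$\lambda_A$ preserves them. The isomorphism of \ref{bicolimit} restricts to one
between the full subcategories of the functors, and of the pseudocones, that
preserve finite limits.
\end{corollary}

\begin{proof}
Let $\cc{P}$ be finite, and let $\kappa:\Delta y\Rightarrow x$ be a limit cone
for $x:\cc{P}\to FA$, where $\Delta$ denotes a constant diagram. Let $z\in FB$.
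Every $v\kappa$ is a limit cone, so
$(u,\xi,v)\mapsto(u,\,v\kappa\circ\Delta\xi,\,v)$ defines isomorphisms
$(z\da y)_C\cong(\Delta z\da x)_C$, natural in $C$. They induce a bijection on
classes. Following it by the fully faithful $\Diamond$, we find that composition
with $\lambda_A\kappa$ is a bijection from the morphisms $(z,B)\to(y,A)$ to the
cones from $(z,B)$ to $\lambda_Ax$. Thus $\lambda_A\kappa$ is a limit cone.

By \ref{cotensor}, every finite diagram in $\cc{L}(F)$ is isomorphic to some
$\lambda_Ax$. Hence finite limits exist, and $\tilde h$ preserves them if and
only if every $h_A=\tilde h\lambda_A$ does.
\end{proof}

\vspace{1ex}

{\bf The scope of the axioms}

\vspace{1ex}

The proofs above do not depend on the remarks that follow.

\begin{remark}
Condition SQ is necessary if the classes of \ref{classes} are to be the
morphisms of a bicolimit for every $F$. By the bicategorical Yoneda lemma
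\cite[Ch.~8]{JY}, evaluation at $1_E$ is an equivalence
$\PC[\cc{A}[E,-],\cc{X}]\to\cc{X}$. So a bicolimit of $\cc{A}[E,-]$ is equivalent
to the terminal category, and its hom-sets are points.

It is strictly weaker than F1 and F2 together. Let $\cc{A}$ have one object,
the natural numbers under addition as arrows, and the relations $\le$ as
2-cells. A square on $(f,g)$ is a pair $(u,v)$ with $u+f\le v+g$, for instance
$(0,f)$. Each square $(u,v)$ receives an arrow from the square $(0,v)$, and any
two squares of the latter form are joined by an arrow. So SQ holds. But F2
fails, since no $w$ makes the 2-cell $0\le1$ invertible (see the proof of
\ref{homotopy}).
\end{remark}

\begin{remark}
Two asides in the proof of \cite[2.8]{DS}, which are not part of its statement,
say that for pre 2-filtered $\cc{A}$ the functor $\Diamond$ is still faithful,
and is essentially surjective if $\cc{P}$ is a poset. Both need further
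hypotheses.

For the first, let $\cc{A}$ have one object, one arrow, and the group
$\mathbb{Z}/2$ of 2-cells. Let $F$ be representable and let $\cc{P}$ be discrete
with two objects. Then $\cc{L}(F)$ is terminal, while $\cc{L}(F^{\cc{P}})$ is the
quotient of the group $\mathbb{Z}/2\times\mathbb{Z}/2$ by its diagonal.

For the second, let $\cc{A}$ be the group $\mathbb{Z}/2$ with identity 2-cells
only, let $F$ be constant at the terminal category, and let $\cc{P}$ be the poset
$\{a,b<c,d\}$. Then $\cc{L}(F)\cong\mathbb{Z}/2$, and the only object in the
image of $\Diamond$ is the constant functor. A functor sending exactly one arrow
of $\cc{P}$ to the generator is not isomorphic to it.
\end{remark}

\end{document}
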